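\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Eich}{\mathcal{E}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\fD}{f_{k,D}}
\newcommand{\fA}{f_{k,D,\A}}
\newcommand{\FD}{\mathcal{F}_{1-k,D}}
\newcommand{\FA}{\mathcal{F}_{1-k,D,\A}}

\begin{document}

\title[Locally harmonic Maass forms and Eichler integrals]{Locally harmonic Maass forms and Eichler integrals through infinity}
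\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and Kohnen attached to Zagier's cusp form $\fD$ a series $\FD$. They proved that it is a locally harmonic Maass form, made up of the two Eichler integrals of $\fD$ and a local polynomial. We give a short, self-contained proof. One M\"obius substitution shows that each term of $\FD$, apart from an explicit jump, is the sum of the two Eichler integrals of the matching term of $\fD$. Summing this identity gives the expansion, from which harmonicity, wall crossing, and the images under $\xi_{2-2k}$ and $\DD^{2k-1}$ can be read off.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an integer $k>1$ and a non-square discriminant $D>0$. Let $\QD$ be the set of integral binary quadratic forms $Q=[a,b,c]$ with $b^2-4ac=D$, and abbreviate $Q(z):=az^2+bz+c$. For $\tau=x+iy\in\HH$, put
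$$
\fD(\tau):=\frac{D^{k-\frac12}}{\binom{2k-2}{k-1}\pi}\sum_{Q\in\QD}Q(\tau)^{-k}.
$$
These series go back to Zagier \cite{Zagier} and belong to the space $S_{2k}$ of weight $2k$ cusp forms on $\Gamma_1:=\SL_2(\Z)$. Kohnen and Zagier built from them a kernel for the Shimura and Shintani lifts \cite{KZ81} and showed that their even periods are rational \cite{KZ84}.

Bringmann, Kane, and Kohnen \cite{BKK} discovered a companion of $\fD$ in weight $2-2k$ (for weight $0$, see H\"ovel's thesis \cite{Hoevel}). With
$$
Q_\tau:=\frac{a|\tau|^2+bx+c}{y},\qquad \psi(v):=\frac12\int_0^v w^{k-\frac32}(1-w)^{-\frac12}\,dw,
$$
and $\sgn(0):=0$, it is given by
$$
\FD(\tau):=\frac{D^{\frac12-k}}{\binom{2k-2}{k-1}\pi}\sum_{Q\in\QD}\sgn(Q_\tau)\,Q(\tau)^{k-1}\,\psi\!\left(\frac{Dy^2}{|Q(\tau)|^2}\right).
$$
The terms of this series jump along the geodesics which make up
$$
E_D:=\{\tau\in\HH: Q_\tau=0\text{ for some }Q\in\QD\}.
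$$
Our purpose is to give a simpler proof of the main results of \cite{BKK}, which are the next three theorems. The notion appearing in the first is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:local}
The series $\FD$ defines a locally harmonic Maass form of weight $2-2k$ whose exceptional set is $E_D$.
\end{theorem}

The link with $\fD$ is provided by the operators $\xi_{\kappa}:=2iy^{\kappa}\overline{\frac{\partial}{\partial\overline\tau}}$ and $\DD:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$.

\begin{theorem}\label{thm:operators}
On $\HH\setminus E_D$ one has
$$
\xi_{2-2k}(\FD)=D^{\frac12-k}\fD,\qquad
\DD^{2k-1}(\FD)=-\frac{(2k-2)!}{(4\pi)^{2k-1}}D^{\frac12-k}\fD.
$$
\end{theorem}

The holomorphic and non-holomorphic \emph{Eichler integrals} of $f(\tau)=\sum_{n\ge1}a_ne^{2\pi in\tau}\in S_{2k}$ are
$$
\Eich_f(\tau):=\sum_{n\ge1}\frac{a_n}{n^{2k-1}}e^{2\pi in\tau},\qquad
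f^*(\tau):=(-2i)^{1-2k}\int_{-\overline\tau}^{i\infty}\overline{f(-\overline z)}\,(z+\tau)^{2k-2}\,dz.
$$

\begin{theorem}\label{thm:split}
On each connected component $\CC$ of $\HH\setminus E_D$ one has
$$
\FD=P_\CC+D^{\frac12-k}\fD^*-D^{\frac12-k}\frac{(2k-2)!}{(4\pi)^{2k-1}}\Eich_{\fD},
$$
where $P_\CC$ is a polynomial of degree at most $2k-2$.
\end{theorem}

\begin{remark}
As in \cite{BKK}, we prove all three theorems for each class of forms separately, and we determine $P_\CC$, including its constant (Theorems \ref{thm:expansion} and \ref{thm:classes}). We normalize $f^*$ as in \cite{LS2}, so that $\xi_{2-2k}(f^*)=f$. This is the property used in \cite{BKK}, although the definition printed there has the opposite sign. All our references to \cite{BKK} are to the arXiv text.
\end{remark}

The proof in \cite{BKK} rewrites $\FD$ in terms of hyperbolic Poincar\'e series and obtains convergence by estimating several ranges separately. It computes $\DD^{2k-1}(\FD)$ from Bol's identity and a recursively defined family of polynomials. It then finds $P_\CC$ by an induction over the walls, starting from a contour integral with logarithmic branch cuts. Dombrowsky \cite[Appendix A]{Dombrowsky} recently followed the same plan in higher level, and Bringmann and Mono \cite{BM} obtained a parallel expansion for a related series. Two other constructions of $\FD$ are known. Bringmann, Kane, and Viazovska \cite{BKV} realized it as a regularized theta lift. L\"obrich and Schwagenscheidt \cite{LS1} wrote it in terms of cycle integrals of Petersson's two-variable Poincar\'e series, taking the expansion from \cite{BKK}.

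We use none of these tools. Our proof rests on the identity
\begin{equation}\label{eqn:key}
Q(\tau)^{k-1}\int_{Q_\tau}^{\sgn(a)\infty}\frac{du}{(u^2+D)^k}
=(2i)^{1-2k}\left(\int_{\overline\tau}^{-i\infty}+\int_{i\infty}^{\tau}\right)\frac{(z-\tau)^{2k-2}}{Q(z)^k}\,dz,
\end{equation}
which comes from a change of variables. The left side is a term of $\FD$ with its jump removed. On the right, the two half-lines form one path from $\overline\tau$ to $\tau$ through $\infty$, and they yield the two Eichler integrals. We therefore obtain Theorem \ref{thm:split} first and deduce the other two theorems from it. The series $\FD$ is never differentiated termwise, and no walls need to be crossed.

The closest precedent for \eqref{eqn:key} that we know is the period computation of Kohnen and Zagier \cite{KZ84}, who integrated powers of $z$ against the individual terms $Q(z)^{-k}$ along the imaginary axis. One may regard \eqref{eqn:key} as an incomplete version of their integral. The symmetry between the two Eichler integrals in $\FD$ was studied by Bringmann, Mono, and Rolen \cite{BMR} by means of the flipping operator.

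As observed in \cite{BKK}, the expansion leads back to the theorem of Kohnen and Zagier on the even period polynomial
$$
r^+(f;X):=\frac12\int_0^\infty f(it)\left((X+it)^{2k-2}+(X-it)^{2k-2}\right)dt.
$$
We include this application because our formulas also give the multiple of $X^{2k-2}-1$, which the argument in \cite{BKK} leaves undetermined.

\begin{theorem}\label{thm:period}
If $k$ is even, then, with $c_\infty(\QD)$ as in \eqref{eqn:cinfty},
$$
r^+(\fD;X)=2\sum_{\substack{Q\in\QD\\ a>0>c}}Q(X)^{k-1}+2^{2k-2}D^{k-\frac12}c_\infty(\QD)\left(X^{2k-2}-1\right).
$$
\end{theorem}

Section \ref{sec:prelim} contains definitions and combines the two Eichler integrals into one. Convergence and modularity are treated in Section \ref{sec:converge}, and \eqref{eqn:key} in Section \ref{sec:summands}. Theorems \ref{thm:local}--\ref{thm:split} are proved in Section \ref{sec:expansion}, and Theorem \ref{thm:period} in Section \ref{sec:period}.

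\section{Locally harmonic Maass forms and Eichler integrals}\label{sec:prelim}

Write $F|_\kappa\gamma(\tau):=j(\gamma,\tau)^{-\kappa}F(\gamma\tau)$, where $j$ is the usual factor of automorphy, and let $\Delta_{2-2k}=-\xi_{2k}\xi_{2-2k}$ be the hyperbolic Laplacian. Following \cite{BKK}, we call $F:\HH\to\C$ a \emph{locally harmonic Maass form} of weight $2-2k$ with \emph{exceptional set} $E_D$ if:
\begin{enumerate}
\item $F|_{2-2k}\gamma=F$ for all $\gamma\in\Gamma_1$;
\item near each point outside $E_D$, the function $F$ is real analytic and $\Delta_{2-2k}(F)=0$;
\item $F(\tau)=\frac12\lim_{w\to0^+}\left(F(\tau+iw)+F(\tau-iw)\right)$ for $\tau\in E_D$;
\item $F$ grows at most polynomially as $y\to\infty$.
\end{enumerate}

Let $V$ be the space of complex polynomials of degree at most $2k-2$. Suppose that $h$ is holomorphic on $\C\setminus\R$ and that $h(z)=O(|\im z|^{-2k})$ for $|\im z|\geq1$. Examples are $Q^{-k}$ for $Q\in\QD$, and any $f\in S_{2k}$, which we always extend to the lower half-plane by $f(z):=\overline{f(\overline z)}$. Integrating along straight lines, we define
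\begin{align*}
I(h;\tau)&:=(2i)^{1-2k}\left(\int_{\overline\tau}^{-i\infty}+\int_{i\infty}^{\tau}\right)h(z)(z-\tau)^{2k-2}\,dz,\\
J(h;\tau)&:=(2i)^{1-2k}\left(\int_{\overline\tau}^{-i}+\int_{i}^{\tau}\right)h(z)(z-\tau)^{2k-2}\,dz.
\end{align*}
The standard properties of Eichler integrals take the following form.

\begin{lemma}\label{lem:Eichler}
\textup{(1)} The function $I(h)$ is real analytic on $\HH$, and $I(h)-J(h)\in V$.

\textup{(2)} For $f\in S_{2k}$, the function $I(f)$ has period $1$ and tends to $0$ uniformly as $y\to\infty$. Moreover,
$$
I(f)=f^*-\frac{(2k-2)!}{(4\pi)^{2k-1}}\Eich_f,\qquad
\xi_{2-2k}I(f)=f,\qquad
\DD^{2k-1}I(f)=-\frac{(2k-2)!}{(4\pi)^{2k-1}}f.
$$
\end{lemma}

\begin{proof}
(1) By Cauchy's theorem, $I(h)-J(h)$ is the integral of the same integrand from $-i$ to $-i\infty$ and from $i\infty$ to $i$. These paths do not depend on $\tau$, so the result lies in $V$. Expanding $(z-\tau)^{2k-2}$ writes $J(h)$ as a sum of powers of $\tau$ times holomorphic or antiholomorphic functions. Hence $J(h)$ and $I(h)$ are real analytic.

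(2) Periodicity and decay follow from the periodicity and exponential decay of $f$. The substitution $z\mapsto-z$ turns the lower half of $I(f)$ into $f^*$. The upper half is evaluated termwise with
$$
\int_{i\infty}^\tau e^{2\pi inz}(z-\tau)^{2k-2}\,dz=-\frac{i^{2k-1}(2k-2)!}{(2\pi n)^{2k-1}}e^{2\pi in\tau}.
$$
Differentiating with respect to the endpoint gives $\frac{\partial}{\partial\overline\tau}I(f;\tau)=\frac i2y^{2k-2}\overline{f(\tau)}$, which is the second formula. For the third, $\DD^{2k-1}\Eich_f=f$, while $f^*$ is a polynomial in $\tau$ of degree at most $2k-2$ with antiholomorphic coefficients.
\end{proof}

\section{Convergence and modularity of $\FA$}\label{sec:converge}

Throughout, $a,b,c$ denote the coefficients of $Q\in\QD$. Since $D$ is not a square, $ac\ne0$. Multiplying out, with $Q'(\tau)=2a\tau+b$, one obtains the familiar identities
\begin{equation}\label{eqn:ids}
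Q(\tau)=y\left(Q_\tau+iQ'(\tau)\right),\quad
4ayQ_\tau=|Q'(\tau)|^2-D,\quad
|Q(\tau)|^2=y^2\left(Q_\tau^2+D\right).
\end{equation}
Let $\A\subseteq\QD$ be any union of $\Gamma_1$-equivalence classes. Set
$$
\lambda:=\frac{(-1)^k}{\binom{2k-2}{k-1}\pi},\qquad
\phi_Q(\tau):=D^{\frac12-k}\sgn(Q_\tau)\,Q(\tau)^{k-1}\,\psi\!\left(\frac{D}{Q_\tau^2+D}\right),
$$
and define
$$
\fA:=\lambda D^{k-\frac12}\sum_{Q\in\A}Q^{-k},\qquad \FA:=\lambda\sum_{Q\in\A}\phi_Q.
$$
For a single class these are the functions of \cite[Section 3]{BKK}. Replacing $Q$ by $-Q$ multiplies both summands by $(-1)^k$, so the choice $\A=\QD$ gives $\fD$ and $\FD$.

\begin{proposition}\label{prop:converge}
Both series converge absolutely and uniformly on compact subsets of $\HH$. Furthermore, $\fA\in S_{2k}$, and $\FA|_{2-2k}\gamma=\FA$ for all $\gamma\in\Gamma_1$.
\end{proposition}

\begin{proof}
For fixed $b$, the divisor bound shows that $4ac=b^2-D$ has $O_D((1+|b|)^{1/2})$ solutions. Thus
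\begin{equation}\label{eqn:majorant}
\sum_{Q\in\QD}(|a|+|b|)^{-k}<\infty.
\end{equation}
The roots of $Q$ are real, so $|Q(\tau)|\ge|a|y^2$. Also $|Q(\tau)|\ge|\im Q(\tau)|=|2ax+b|y$. Hence $|Q(\tau)|\gg y(|a|+|b|)$ whenever $|x|$ and $1/y$ are bounded. This proves the convergence of $\fA$ and its vanishing at $i\infty$.

The substitution $w\mapsto vw$ shows that $\psi(v)\le\psi(1)v^{k-\frac12}$ for $0\le v\le1$. By \eqref{eqn:ids}, it follows that
$$
|\phi_Q(\tau)|\le\psi(1)\,y^{2k-1}|Q(\tau)|^{-k},
$$
so $\FA$ converges as well.

Finally, $(Q\circ\gamma)(\tau)=j(\gamma,\tau)^2Q(\gamma\tau)$. Since $yQ_\tau$ is the value at $(\tau,1)$ and $(\overline\tau,1)$ of the symmetric bilinear form attached to $Q$, we also have $(Q\circ\gamma)_\tau=Q_{\gamma\tau}$. Therefore $Q^{-k}|_{2k}\gamma=(Q\circ\gamma)^{-k}$ and $\phi_Q|_{2-2k}\gamma=\phi_{Q\circ\gamma}$, and $\gamma$ only permutes the terms of each series.
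\end{proof}

\section{The summands as Eichler integrals}\label{sec:summands}

We isolate the jump of $\phi_Q$ by comparing $\sgn(Q_\tau)$ with $\sgn(a)$, as Mono \cite{Mono} did for a series of positive weight. Let
$$
g_Q(\tau):=Q(\tau)^{k-1}\int_{Q_\tau}^{\sgn(a)\infty}\frac{du}{(u^2+D)^k},\qquad
\varepsilon_Q(\tau):=\sgn(Q_\tau)-\sgn(a).
$$
The function $g_Q$ is real analytic on all of $\HH$.

\begin{lemma}\label{lem:jump}
\textup{(1)} For every $\tau\in\HH$,
$$
\phi_Q(\tau)=g_Q(\tau)+\psi(1)D^{\frac12-k}\varepsilon_Q(\tau)Q(\tau)^{k-1}.
$$

\textup{(2)} On a compact subset of $\HH$, all but finitely many $\varepsilon_Q$ vanish identically, and for $y>\sqrt D/2$ they all vanish. Each $\varepsilon_Q(\tau)$ is the mean of the two limits $\lim_{w\to0^+}\varepsilon_Q(\tau\pm iw)$.
\end{lemma}

\begin{proof}
(1) The substitution $w=D/(u^2+D)$ gives, for real $t$,
$$
D^{\frac12-k}\psi\!\left(\frac D{t^2+D}\right)=\int_{|t|}^\infty\frac{du}{(u^2+D)^k}.
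$$
Let $M:=\psi(1)D^{\frac12-k}$ be the value at $t=0$, and put $N:=\int_0^{Q_\tau}(u^2+D)^{-k}du$. Then $\phi_Q=(\sgn(Q_\tau)M-N)Q^{k-1}$ and $g_Q=(\sgn(a)M-N)Q^{k-1}$.

(2) By \eqref{eqn:ids}, $\sgn(Q_\tau)=\sgn(a)\sgn\left((2ax+b)^2+4a^2y^2-D\right)$. So $\varepsilon_Q(\tau)\neq0$ forces $2|a|y\le\sqrt D$ and $|2ax+b|\le\sqrt D$, which gives the first sentence. The second holds because $(2ax+b)^2+4a^2y^2-D$ is continuous and strictly increasing in $y$.
\end{proof}

We now prove \eqref{eqn:key}.

\begin{proposition}\label{prop:key}
For every $Q\in\QD$ we have $g_Q=I(Q^{-k})$ on $\HH$.
\end{proposition}

\begin{proof}
Both sides are multiplied by $(-1)^k$ under $Q\mapsto-Q$, so we may assume that $a>0$. Both are real analytic, so it suffices to treat $\tau$ in the open set on which $Q_\tau>0>\re Q(\tau)$. This set is non-empty, as it contains $iy$ for large $y$.

Consider the M\"obius transformation
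$$
u=u(z):=-i\left(Q'(\tau)+\frac{2Q(\tau)}{z-\tau}\right).
$$
From $Q'(\tau)^2-D=4aQ(\tau)$ and $Q(z)=Q(\tau)+Q'(\tau)(z-\tau)+a(z-\tau)^2$ we get
$$
u^2+D=-\frac{4Q(\tau)Q(z)}{(z-\tau)^2},\qquad du=\frac{2iQ(\tau)}{(z-\tau)^2}\,dz,
$$
and hence
\begin{equation}\label{eqn:forms}
Q(\tau)^{k-1}\frac{du}{(u^2+D)^k}=(2i)^{1-2k}\frac{(z-\tau)^{2k-2}}{Q(z)^k}\,dz.
\end{equation}
On the vertical line through $\tau$, the first identity in \eqref{eqn:ids} gives
$$
u(x+it)=Q_\tau-sQ(\tau),\qquad s:=\frac{t+y}{y(t-y)}.
$$
As $t$ runs from $-y$ to $-\infty$ and then from $+\infty$ to $y$, the parameter $s$ increases from $0$ to $\infty$. Thus $I(Q^{-k};\tau)$ is the integral of the left side of \eqref{eqn:forms} along the ray from $Q_\tau$ in the direction $-Q(\tau)$. By the choice of $\tau$, this ray lies in the half-plane $\re u>0$. There $(u^2+D)^{-k}$ is holomorphic, and it is $O(|u|^{-2k})$ at infinity. By Cauchy's theorem we may rotate the ray onto $[Q_\tau,\infty)$, which gives $g_Q(\tau)$.
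\end{proof}

\section{The expansion of $\FA$ and its consequences}\label{sec:expansion}

Define
\begin{align}
c_\infty(\A)&:=-\frac{1}{2^{2k-2}(2k-1)\binom{2k-2}{k-1}}\sum_{\substack{Q\in\A\\ 0\le b<2|a|}}a^{-k},\label{eqn:cinfty}\\
P_\A(\tau)&:=c_\infty(\A)+(-1)^k2^{1-2k}D^{\frac12-k}\sum_{Q\in\A}\varepsilon_Q(\tau)Q(\tau)^{k-1}.\label{eqn:P}
\end{align}
The first sum converges absolutely by \eqref{eqn:majorant}, and the second is locally finite by Lemma \ref{lem:jump} (2). Theorem \ref{thm:split} follows from the case $\A=\QD$ of the next result.

\begin{theorem}\label{thm:expansion}
At every point of $\HH$,
\begin{equation}\label{eqn:expansion}
\FA=D^{\frac12-k}\left(\fA^*-\frac{(2k-2)!}{(4\pi)^{2k-1}}\Eich_{\fA}\right)+P_\A.
\end{equation}
On each connected component of $\{\tau\in\HH:Q_\tau\ne0\text{ for all }Q\in\A\}$, the function $P_\A$ agrees with an element of $V$, namely
\begin{equation}\label{eqn:PC}
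P_\A(\tau)=c_\infty(\A)-(-1)^k2^{2-2k}D^{\frac12-k}\sum_{\substack{Q\in\A\\ aQ_\tau<0}}\sgn(a)Q(\tau)^{k-1}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{eqn:PC} is the one reached at the end of the proof of \cite[Theorem 7.1]{BKK}, with the same constant $c_\infty(\A)$. In the statement of that theorem the sum is replaced by twice its part with $a<0$, which is valid when $k$ is even and $\A=-\A$. For even $k$, both signs of $a$ contribute equally to $c_\infty(\QD)$, so this number is twice the constant printed as $c_\infty$ in \cite{BKK}.
\end{remark}

By Proposition \ref{prop:converge} and Lemma \ref{lem:jump}, the series $G:=\sum_{Q\in\A}g_Q$ converges absolutely and uniformly on compact sets. It has period $1$, because $\tau\mapsto\tau+1$ permutes its terms by $(a,b)\mapsto(a,b+2a)$. The following lemma, proved after the theorem, serves only to identify the constant. Theorems \ref{thm:local}--\ref{thm:split} do not depend on its value.

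\begin{lemma}\label{lem:constant}
We have $\displaystyle\lim_{y\to\infty}\lambda\int_0^1G(x+iy)\,dx=c_\infty(\A)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Let $h:=\sum_{Q\in\A}Q^{-k}$ on $\C\setminus\R$. The forms $Q$ have real coefficients, so $\lambda h=D^{\frac12-k}\fA$ on both half-planes. The paths defining $J$ are compact, so $J(h)=\sum_{Q\in\A}J(Q^{-k})$. Proposition \ref{prop:key} now gives
$$
G-J(h)=\sum_{Q\in\A}\left(I(Q^{-k})-J(Q^{-k})\right).
$$
Every term on the right lies in $V$ by Lemma \ref{lem:Eichler} (1), and $V$ is closed under pointwise limits by Lagrange interpolation. Thus $G-J(h)\in V$, and therefore $G-I(h)\in V$. This polynomial has period $1$, so it is constant. Since $I(h)\to0$ uniformly as $y\to\infty$, Lemma \ref{lem:constant} yields
$$
\lambda G=D^{\frac12-k}I(\fA)+c_\infty(\A).
$$
Euler's beta integral gives $\psi(1)=2^{1-2k}\binom{2k-2}{k-1}\pi$, that is, $\lambda\psi(1)=(-1)^k2^{1-2k}$. Summing Lemma \ref{lem:jump} (1) over $\A$, we conclude that
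\begin{equation}\label{eqn:short}
\FA=D^{\frac12-k}I(\fA)+P_\A.
\end{equation}
By Lemma \ref{lem:Eichler} (2), this is \eqref{eqn:expansion}. On a component as in the statement, each $\varepsilon_Q$ with $Q\in\A$ is constant. It equals $-2\sgn(a)$ if $aQ_\tau<0$ and $0$ otherwise, which gives \eqref{eqn:PC}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:constant}]
We unfold the integral, as in \cite{BKK}, to obtain
$$
\int_0^1G(x+iy)\,dx=\sum_{\substack{Q\in\A\\0\le b<2|a|}}\int_\R g_Q(x+iy)\,dx.
$$
Put $x=-\frac b{2a}+yt$ and $\delta:=\frac{D}{4a^2y^2}$. Then $Q(\tau)=ay^2((t+i)^2-\delta)$ and $Q_\tau=ay(t^2+1-\delta)$. Substituting $u=ayv$ in the definition of $g_Q$, we find, for either sign of $a$,
$$
\int_\R g_Q(x+iy)\,dx=a^{-k}\int_\R\left((t+i)^2-\delta\right)^{k-1}\int_{t^2+1-\delta}^\infty\frac{dv}{(v^2+4\delta)^k}\,dt.
$$
For $y\ge\sqrt D$ we have $0<\delta\le\frac14$, so the outer integrand is $O_k((t^2+1)^{-k})$, uniformly in $Q$ and $y$. By dominated convergence we may let $\delta\to0$ under both the sum and the integral. The factor multiplying $a^{-k}$ becomes
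$$
\frac1{2k-1}\int_\R\frac{dt}{(t+i)(t-i)^{2k-1}}=\frac{-2\pi i\,(-2i)^{1-2k}}{2k-1}=\frac{(-1)^{k-1}\pi}{2^{2k-2}(2k-1)},
$$
by the residue at the simple pole $t=-i$. Multiplying by $\lambda$ gives \eqref{eqn:cinfty}.
\end{proof}

Theorems \ref{thm:local} and \ref{thm:operators} are the case $\A=\QD$ of the following consequence of the expansion.

\begin{theorem}\label{thm:classes}
The function $\FA$ is a locally harmonic Maass form of weight $2-2k$ with exceptional set $E_D$, and it tends to $c_\infty(\A)$ as $y\to\infty$. On $\HH\setminus E_D$,
$$
\xi_{2-2k}(\FA)=D^{\frac12-k}\fA,\qquad
\DD^{2k-1}(\FA)=-\frac{(2k-2)!}{(4\pi)^{2k-1}}D^{\frac12-k}\fA.
$$
\end{theorem}

\begin{proof}
Condition (1) is part of Proposition \ref{prop:converge}. For the rest we apply Lemmas \ref{lem:Eichler} and \ref{lem:jump} (2) to \eqref{eqn:short}.

Near a point outside $E_D$, the function $P_\A$ agrees with an element of $V$, and so it is annihilated by $\xi_{2-2k}$ and $\DD^{2k-1}$. This gives real analyticity and both formulas. Since $\fA$ is holomorphic and $\Delta_{2-2k}=-\xi_{2k}\xi_{2-2k}$, condition (2) follows. Condition (3) holds because $I(\fA)$ is continuous and each term of the locally finite sum \eqref{eqn:P} satisfies it. Finally, $P_\A=c_\infty(\A)$ for $y>\sqrt D/2$, while $I(\fA)\to0$. This gives the limit, and with it condition (4).
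\end{proof}

\section{An application to period polynomials}\label{sec:period}

As in \cite[Section 8]{BKK}, we compare the behavior of the two parts of the expansion under $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem \ref{thm:period}]
Write $f:=\fD$ and $P:=P_{\QD}$. The series for $f$ shows that $f(-1/z)=z^{2k}f(z)$ and $f(-z)=f(z)$ on $\C\setminus\R$. By the substitution $z\mapsto-1/z$, the function $I(f)|_{2-2k}S$ is obtained from $I(f)$ by replacing both endpoints $\pm i\infty$ by the cusp $0$. As $k$ is even, it follows that
$$
I(f)|_{2-2k}S-I(f)=(2i)^{1-2k}\int_{-i\infty}^{i\infty}f(z)(z-\tau)^{2k-2}\,dz=-2^{2-2k}r^+(f;\tau).
$$
Next, $[a,b,c]\circ S=[c,-b,a]$. After reindexing, slashing the sum in \eqref{eqn:P} by $S$ thus replaces $\sgn(Q_\tau)-\sgn(a)$ by $\sgn(Q_\tau)-\sgn(c)$. Hence
$$
P|_{2-2k}S-P=c_\infty(\QD)\left(\tau^{2k-2}-1\right)+2^{1-2k}D^{\frac12-k}\sum_{Q\in\QD}(\sgn(a)-\sgn(c))Q(\tau)^{k-1}.
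$$
Pairing $Q$ with $-Q$ shows that the last sum equals $4\sum_{a>0>c}Q(\tau)^{k-1}$. The theorem follows, because $\FD=D^{\frac12-k}I(f)+P$ is invariant under $S$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.4]{BKK} the sum is printed over $a<0<c$, which reverses its sign. As a check on our sign, $f_{6,5}(i)\approx-0.31$, so $f_{6,5}$ is a negative multiple of the discriminant function. The coefficient of $X^8$ in $r^+(f_{6,5};X)$ must then be positive, and Theorem \ref{thm:period} gives the value $20$.
\end{remark}

\end{document}
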